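\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\NCR}{\mathrm{NCR}}
\newcommand{\KC}{\mathrm{C}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\geT}{\geq_{\mathrm{T}}}

\title{The Complexity of Effective Strong Measure Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rayman proved that the sequences of algorithmic strong measure zero are the NCR reals, those random for no continuous measure, and that Borel's conjecture fails for computable strong measure zero. We show that both classes are $\Pi^1_1$-complete already on the $\Delta^0_3$ sequences. From a computable tree we build a $\Delta^0_3$ sequence that has computable strong measure zero if the tree is well-founded and lies outside NCR otherwise. For NCR the level $\Delta^0_3$ is optimal. It follows that some $\Delta^0_3$ sequence is random for a continuous measure but for no hyperarithmetic continuous measure.

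The computable and algorithmic levels are also separated. A computably enumerable set computes only sequences of computable strong measure zero if and only if it is not high.
\end{abstract}

\section{Introduction}

A set of reals has \emph{strong measure zero} (SMZ) if it can be covered by intervals of any prescribed sequence of positive lengths. The notion is due to Borel \cite{Borel}, who conjectured that only countable sets have it. Higuchi and Kihara \cite{HK} recast it in terms of betting: for every acceptable system of odds, some supermartingale for those odds must succeed on the set. In the manner of Lutz's effective measure \cite{Lutz}, Rayman \cite{Rayman} required the supermartingale to be obtained effectively from the odds. Computing it gives \emph{computable} strong measure zero, and approximating it from below gives \emph{algorithmic} strong measure zero.

Rayman showed that the computable version of Borel's conjecture is false. He also identified the algorithmic class with NCR, the set of sequences that are not Martin-L\"of random for any continuous probability measure. Two questions remain. How complicated are these classes, given that countability does not describe them? And are they different?

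For NCR the first question goes back to Reimann and Slaman \cite{RS}, who proved that its members are hyperarithmetic and asked for an exact classification. Several sufficient conditions are known. Kjos-Hanssen and Montalb\'an \cite{Montalban} showed that NCR contains every member of a countable $\Pi^0_1$ class, and Rayman strengthened the conclusion to computable strong measure zero. Barmpalias, Greenberg, Montalb\'an and Slaman \cite{BGMS} showed that NCR contains every sequence computable from an incomplete computably enumerable (c.e.) set. Li and Reimann \cite{LR} found members of NCR in every $n$-REA degree and every degree with a self-modulus.

These results show that both classes are unbounded in the hyperarithmetic degrees. They leave open whether membership has a simple description at each fixed level of the arithmetical hierarchy. Our main theorem rules this out. Call an acceptable odds function $O$ a \emph{witness} for $S$ if no $O$-supermartingale that is lower semicomputable in $O$ succeeds on $S$. The sequences with a witness are exactly those outside NCR.

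\begin{theorem}\label{main}
Let $T\subseteq\N^{<\N}$ be a tree computable in $\emptyset''$. Uniformly in an index of $T$, there are a sequence $S_T\leT\emptyset''$ and a computable odds functional $F$ with the following properties.
\begin{enumerate}
\item If $P$ is an infinite path of $T$, then $P\oplus\emptyset''$ computes a witness for $S_T$.
\item If $O$ is acceptable and $F^O$ does not succeed on $S_T$, then $O\oplus\emptyset''$ computes an infinite path of $T$.
\end{enumerate}
In particular,
\[
T\text{ is well-founded}\iff S_T\text{ has computable SMZ}\iff S_T\in\NCR .
\]
\end{theorem}

Thus every class between computable and algorithmic strong measure zero is $\Pi^1_1$-hard on the $\Delta^0_3$ sequences, whereas NCR is arithmetical on the $\Delta^0_2$ sequences. The theorem also shows that neither the odds nor the measures in Rayman's characterization of NCR can be restricted to hyperarithmetic ones, even for arithmetical sequences.

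The second question is answered by the following refinement of Rayman's implication diagram.

\begin{theorem}\label{chart}
None of the following implications can be reversed, even for sets consisting of one $\Delta^0_2$ sequence.
\[
\begin{array}{ccccc}
\text{computably-countable}&\Longrightarrow&\text{inside a countable $\Sigma^0_2$ class}&&\\
&&\Downarrow&&\\
&&\text{computable-SMZ}&&\\
&&\Downarrow&&\\
&&\text{algorithmic-SMZ}&\Longrightarrow&\text{countable}
\end{array}
\]
\end{theorem}

The implications themselves, and the strictness of the horizontal ones, follow from \cite{Rayman}. We obtain the strictness of the vertical ones in section 6 by determining which c.e.\ sets compute only sequences of computable strong measure zero.

\section{Preliminaries}

Let $\mathbf{C}$ be the set of infinite binary sequences. For a string or sequence $S$, the bit in position $n\geq0$ is $S[n]$ and the prefix of length $n$ is $S\res n$. The empty string is $\lambda$, the prefix relation is $\sqsubseteq$, and $[w]$ is the set of sequences extending $w$. Binary strings are listed as $s_0,s_1,\dots$ by length and then lexicographically. Elements of $\N^{<\N}$ are called \emph{tuples}. Fix a computable bijection $\langle\cdot,\cdot\rangle:\{0,1\}^*\times\N\to\N$.

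We write $g^{(k)}$ for the $k$th iterate of a function $g$. A \emph{scale} is a strictly increasing $g:\N\to\N$ with $g(0)>0$. Every scale satisfies $g(n)>n$.

Let $\varphi_0,\varphi_1,\dots$ be the partial computable functions and let $\Tot=\{e\mid\varphi_e\text{ is total}\}$. This set is $\Pi^0_2$-complete and has the degree of $\emptyset''$. Fix an optimal oracle machine $U$ with binary strings as inputs and outputs, and let $\KC^Z(w)=\min\{|p|\mid U^Z(p)=w\}$ be plain Kolmogorov complexity relative to $Z$. When the oracle is a tuple $\tau$, a computation counts as halting only if all its queries are below $|\tau|$.

\begin{definition}[Higuchi and Kihara \cite{HK}, Rayman \cite{Rayman}]
An \emph{odds function} is a function $O:\{0,1\}^*\to\mathbb{Q}\cap[1,2]$. Put $\mu_O(w)=\prod_{\lambda\neq u\sqsubseteq w}O(u)^{-1}$. We call $O$ \emph{acceptable} if $\mu_O(S\res n)\to0$ for every $S\in\mathbf{C}$. An \emph{$O$-supermartingale} is a function $d:\{0,1\}^*\to[0,\infty)$ with
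\begin{equation}\label{smc}
d(w)\geq\frac{d(w0)}{O(w0)}+\frac{d(w1)}{O(w1)}
\end{equation}
for all $w$. It \emph{succeeds} on $S$ if $\limsup_n d(S\res n)=\infty$.
\end{definition}

By K\H{o}nig's lemma, $O$ is acceptable if and only if $\max_{|w|=n}\mu_O(w)\to0$.

\begin{definition}[Rayman \cite{Rayman}]
A \emph{computable (algorithmic) odds functional} $F$ is an oracle machine that, given any acceptable $O$, computes (lower semicomputes) an $O$-supermartingale $F^O$. A set $X\subseteq\mathbf{C}$ has \emph{computable (algorithmic) strong measure zero} if for some such $F$ and every acceptable $O$, $F^O$ succeeds on every member of $X$. A sequence $S$ has the property if $\{S\}$ does.
\end{definition}

As in the constructions of \cite[sections 4.2 and 6]{Rayman}, the machine may search for a length at which the odds have become large. It need not halt on unacceptable odds.

\begin{definition}[Reimann and Slaman \cite{RS}]
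Let $\mu$ be a Borel probability measure on $\mathbf{C}$. A sequence $S$ is \emph{$\mu$-random} if $\mu$ has a representation $Z$ such that $S\notin\bigcap_mW_m$ whenever the sets $W_m$ are uniformly $\Sigma^0_1(Z)$ and $\mu(W_m)\leq2^{-m}$. The class NCR consists of the sequences that are $\mu$-random for no continuous (atomless) $\mu$.
\end{definition}

All we need about a representation is that it computes the values $\mu([w])$ to any precision. A measure is \emph{hyperarithmetic} if it has a hyperarithmetic representation. We use the following result, which builds on work of Reimann \cite{Reimann}.

\begin{theorem}[Rayman \cite{Rayman}]\label{ncr}
A sequence belongs to $\NCR$ exactly when it has algorithmic strong measure zero.
\end{theorem}

\section{Guessing Schemes}

In this section we replace bets by short lists of guesses. The definition is a variant of Rayman's effective coverings and of infinitely often traceability \cite{HM}. The complexity condition in Lemma \ref{complex} relativizes the complex sequences of Kjos-Hanssen, Merkle and Stephan \cite{KMS}. The arguments are standard, but we need to keep track of the oracles.

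\begin{definition}
A \emph{computable guessing scheme} $D$ consists of a computable $h:\N\to\N^+$ and an oracle machine that, for each scale $g$ and each $n$, outputs a set $D^g_n$ of at most $h(n)$ strings of length $g(n)$. In an \emph{algorithmic} guessing scheme the machine only has to enumerate $D^g_n$. A scale $g$ \emph{evades $D$ on $S$} if $S\res g(n)\notin D^g_n$ for all but finitely many $n$.
\end{definition}

\begin{lemma}\label{scheme}
For every computable (algorithmic) guessing scheme $D$ there is a computable (algorithmic) odds functional $F$ with the following property. If $O$ is acceptable and $F^O$ does not succeed on $S$, then $O$ computes a scale that evades $D$ on $S$.
\end{lemma}
\begin{proof}
From $O$, find a scale $g$ such that $\mu_O(w)\leq4^{-n}/h(n)$ whenever $|w|=g(n)$. For a string $u$, let $d_u(w)=1/\mu_O(w)$ if $w\sqsubseteq u0^\infty$, and let $d_u(w)=0$ otherwise. Each $d_u$ satisfies \eqref{smc} with equality. Put
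\[
F^O=\sum_{n\in\N}\frac{2^{-n}}{h(n)}\sum_{u\in D^g_n}d_u .
\]
The $n$th term is at most $2^{|w|-n}$ at $w$. Hence $F^O$ is an $O$-supermartingale that is computable (lower semicomputable) uniformly in $O$. If $S\res g(n)\in D^g_n$, then $F^O(S\res g(n))\geq2^n$. So $F^O$ succeeds on $S$ unless $g$ evades $D$ on $S$.
\end{proof}

\begin{lemma}\label{complex}
Suppose $Z$ computes a scale $f$ with $\KC^Z(S\res f(n))\geq n$ for all but finitely many $n$. Then $Z$ computes a witness for $S$.
\end{lemma}
\begin{proof}
Let $O(w)=2$ if $|w|=f(2n)$ for some $n\geq1$, and let $O(w)=1$ otherwise. Then $O$ is acceptable and $O\leT Z$. Let $d$ be an $O$-supermartingale that is lower semicomputable in $O$. We may assume $d(\lambda)\leq1$.

By \eqref{smc}, $\sum_{|w|=f(2n)}d(w)\leq2^n$. Thus fewer than $2^n$ strings of length $f(2n)$ have $d(w)>1$, and $Z$ enumerates them uniformly in $n$. Each is described by its place in the enumeration, written with exactly $n$ bits, so each has $\KC^Z(w)\leq n+O(1)$. It follows that $d(S\res f(2n))\leq1$ for all large $n$. Since $d$ cannot increase at a length where the odds are $1$, it is bounded along $S$.
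\end{proof}

\begin{corollary}\label{char}
The following are equivalent.
\begin{enumerate}
\item $S$ does not have algorithmic strong measure zero.
\item Some scale $f$ satisfies $\KC^f(S\res f(n))\geq n$ for all but finitely many $n$.
\item $S$ has a witness.
\end{enumerate}
\end{corollary}
\begin{proof}
For $1\Rightarrow2$, apply Lemma \ref{scheme} to $D^g_n=\{w\mid|w|=g(n)\text{ and }\KC^g(w)<n\}$ with $h(n)=2^n$. Lemma \ref{complex} gives $2\Rightarrow3$, and $3\Rightarrow1$ is immediate.
\end{proof}

\begin{lemma}\label{measure}
Let $D$ be a guessing scheme with bound $h$, and let $S$ be $\mu$-random. Suppose $\gamma$ is a scale with $\mu([w])\leq2^{-n-1}/h(n)$ whenever $|w|=\gamma(n)$. Then some scale $g\leq\gamma$ evades $D$ on $S$.
\end{lemma}
\begin{proof}
Let $Z$ be a representation of $\mu$ relative to which $S$ is random, and put $\epsilon_n=2^{-n}/h(n)$. From $Z$ compute rationals $q(n,l)$ within $\epsilon_n/4$ of $\max_{|w|=l}\mu([w])$. Starting from $g(-1)=0$, let $g(n)$ be the least $l>g(n-1)$ with $q(n,l)\leq3\epsilon_n/4$. By induction, $g(n)$ exists and is at most $\gamma(n)$.

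Cylinders of length $g(n)$ have measure at most $\epsilon_n$. Hence the uniformly $\Sigma^0_1(Z)$ sets $W_m=\bigcup_{n>m}\bigcup_{w\in D^g_n}[w]$ satisfy $\mu(W_m)\leq2^{-m}$. Since $S$ lies outside one of them, $g$ evades $D$ on $S$.
\end{proof}

\section{Coding a Tree into a Sequence}

We now prove Theorem \ref{main}. Adding all tuples of length at most one to $T$ does not change its infinite paths, so we assume $T$ is infinite. Using $\emptyset''$, list $T$ without repetition as $\nu_0,\nu_1,\dots$ so that every tuple comes after its proper prefixes. For $j\geq1$, let $\pi(j)<j$ be the index of the parent of $\nu_j$.

The sequence $S_T$ will be zero apart from one sparse block for each $j\geq1$. A path of $T$ will give an oracle relative to which the blocks along that path cannot be guessed. Conversely, a scale that evades our guesses will have to pass slowly through some block $i$, and then through a later block $j$. If $\pi(j)>i$, the \emph{spacing} of block $j$ will reveal block $i$. If $\pi(j)<i$, the \emph{location} of block $j$ will reveal it. Only $\pi(j)=i$ is safe, so the scale traces out a path.

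\subsection{The Construction}

A computable guessing scheme cannot wait for a guessed program to halt. We therefore measure distances by running times.

\begin{definition}
The \emph{clock} $t_e$ is defined by letting $t_e(x)$ be the least $t>x$ such that, for every $y\leq x$, $\varphi_e(y)$ halts in fewer than $t$ steps with a value below $t$. If there is no such $t$, or if $x=\infty$, then $t_e(x)=\infty$. The clock is \emph{finite} if $e\in\Tot$.
\end{definition}

\begin{observation}\label{clocks}
Every clock is nondecreasing, and the relation $t_e(x)\leq t$ is decidable in $e,x,t\in\N$. In particular, given $e,b,x$ one can list the iterates $t_e^{(l)}(b)$ that are at most $x$. If $e\in\Tot$, then $t_e$ is a total computable function exceeding $\varphi_e$. If $e\notin\Tot$, then $t_e(x)=\infty$ for all large $x$.
\end{observation}

The construction is a program with oracle $\Tot$. By the recursion theorem, with the index of $T$ as a parameter, it has access to its own index. Stage $i$ begins with a number $b_i$, a finite clock $v_i=t_{e_i}$, and a binary string $\sigma_{i-1}$ of length less than $b_i$. Initially $b_0=1$, $\sigma_{-1}=\lambda$, and $e_0$ is a fixed element of $\Tot$. Stage $i$ has five steps.

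\medskip\noindent\textbf{Step 1 (positions).}
If $i=0$, let $K_0=0$ and let $\tau_0$ be the empty tuple. If $i\geq1$, then stage $\pi(i)$ has defined a tuple $\tau_{\pi(i)}$ and a computable function $\rho_{\pi(i)}$ from $\N$ to nonempty tuples. Let
\[
\tau_i=\tau_{\pi(i)}\,\rho_{\pi(i)}(b_i),\qquad K_i=|\rho_{\pi(i)}(b_i)|,
\]
where juxtaposition denotes concatenation. For $l<K_i$ let
\[
p_i(l)=v_{\pi(i)}^{(l)}(b_i),\qquad k_i(l)=|\tau_{\pi(i)}|+l .
\]
The positions $p_i(l)$ form block $i$. Position $p_i(l)$ will be used against the program $s_{k_i(l)}$.

\medskip\noindent\textbf{Step 2 (pattern).}
A tuple $\rho$ is \emph{$i$-sparse above $b$} if it is nonempty, its first entry exceeds $b$, and any two consecutive entries $x,x'$ satisfy $x'>v_i(x)$. A \emph{pattern} is a partial function $\eta$ from $\{l\mid l<K_i\}$ to $\{0,1\}$. A tuple $\rho$ \emph{realizes} $\eta$ if for every $l\in\operatorname{dom}\eta$, the computation $U^{\tau_i\rho}(s_{k_i(l)})$ halts with an output $w$ such that
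\[
|w|>p_i(l)\quad\text{and}\quad w[p_i(l)]=\eta(l).
\]
A pattern is \emph{persistent} if for every $b$ it is realized by some tuple that is $i$-sparse above $b$. This is a $\Pi^0_2$ property, and the empty pattern has it. Using the oracle, choose a persistent pattern $\eta_i$ that is maximal under extension. There are only finitely many patterns, so we can also find $\theta_i$ such that
\begin{equation}\label{theta}
\text{no tuple that is $i$-sparse above $\theta_i$ realizes a proper extension of $\eta_i$.}
\end{equation}
Let $\rho_i(b)$ be the first tuple found, in a computable search, that is $i$-sparse above $b$ and realizes $\eta_i$. Then $\rho_i$ is a total computable function whose index we know. Choose a finite clock $u_i=t_{a_i}$ with $u_i(b)>|\rho_i(b)|$ for all $b$.

\medskip\noindent\textbf{Step 3 (bits).}
Let $\sigma_0=\lambda$. For $i\geq1$, extend $\sigma_{i-1}$ to a string $\sigma_i$ of length $p_i(K_i-1)+1$ by putting
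\[
\sigma_i[p_i(l)]=1-\eta_i(l)\quad\text{for }l\in\operatorname{dom}\eta_i
\]
and making all other new bits $0$. Output $\sigma_i$.

\medskip\noindent\textbf{Step 4 (next clock).}
Let $Q_i$ be the finite set of oracle queries made from the start of the construction until $\sigma_i$ was output, and let $N_i$ be the number of machine steps taken in that time. The program finds these by rerunning itself up to that point. Choose a finite clock $v_{i+1}=t_{e_{i+1}}$ such that, pointwise,
\[
v_{i+1}\geq v_i\quad\text{and}\quad v_{i+1}\geq t_e\ \text{ for all }e\in Q_i\cap\Tot .
\]
Using the oracle, find $\theta'_i\geq N_i$ with $t_e(\theta'_i)=\infty$ for all $e\in Q_i\setminus\Tot$.

\medskip\noindent\textbf{Step 5 (next location).}
Since $\pi(i+1)\leq i$, the clock $u_{\pi(i+1)}$ is already defined. Let
\begin{equation}\label{location}
b_{i+1}=u_{\pi(i+1)}^{(m)}(0),\qquad m=\langle\sigma_i,z\rangle,
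\end{equation}
where $z$ is least such that this number exceeds each of
\[
|\sigma_i|,\quad\theta_i,\quad\theta'_i,\quad e_i,\quad a_i,\quad v_{i+1}(b_i),\quad\text{and }v_{i+1}(x)\text{ for every entry $x$ of $\tau_i$}.
\]
Such a $z$ exists because $u_{\pi(i+1)}^{(m)}(0)\geq m$. This ends stage $i$.

\medskip
Let $S=S_T$ be the limit of the strings $\sigma_i$. It is computable in $\emptyset''$, uniformly in an index of $T$. We record some facts about the construction.

\begin{observation}\label{facts}
The numbers $b_i$ are strictly increasing with $b_i>i$, and the following hold.
\begin{enumerate}
\item If $m\geq i$, then $\sigma_m0^\infty$ agrees with $S$ below $b_{i+1}$.
\item If $m<i$, then $e_m<b_i$ and $a_m<b_i$.
\item If $i\leq j$ and $x<b_{j+1}$, then $v_{i+1}(x)<b_{j+2}$.
\end{enumerate}
\end{observation}
\begin{proof}
We have $b_{i+1}>v_{i+1}(b_i)>b_i$. Item 1 holds because block $m+1$ begins at $b_{m+1}\geq b_{i+1}$. Item 2 is part of Step 5. For item 3, $v_{i+1}(x)\leq v_{j+2}(b_{j+1})<b_{j+2}$.
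\end{proof}

\subsection{From Paths to Witnesses}

Step 2 adapts the usual method of forcing the jump, with a growth condition as in Hechler forcing. Persistence lets one choice of bits in block $i$ serve all children of $\nu_i$, however far away their blocks are placed.

\begin{lemma}\label{pathwitness}
If $P$ is an infinite path of $T$, then $P\oplus\emptyset''$ computes a scale $f$ with $\KC^f(S\res f(2^n))\geq n$ for all $n$.
\end{lemma}
\begin{proof}
Let $0=j_0<j_1<\cdots$ be the indices of the prefixes of $P$, so that $\pi(j_{m+1})=j_m$. Let
\[
f=\bigcup_m\tau_{j_m}=\rho_{j_0}(b_{j_1})\,\rho_{j_1}(b_{j_2})\cdots .
\]
Then $f\leT P\oplus\emptyset''$.

Fix $i=j_m$ and write $f=\tau_if'$. We claim that every nonempty finite prefix of $f'$ is $i$-sparse above $\theta_i$. The first entry of $f'$ exceeds $b_{j_{m+1}}\geq b_{i+1}>\theta_i$. For $r\geq m$, the entries within the piece $\rho_{j_r}(b_{j_{r+1}})$ are far enough apart because $v_{j_r}\geq v_i$. For $r>m$, the entry $x$ just before this piece belongs to $\tau_{j_r}$. By Step 5 the first entry of the piece exceeds
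\[
b_{j_{r+1}}\geq b_{j_r+1}>v_{j_r+1}(x)\geq v_i(x).
\]
This proves the claim. The case $m=0$ shows that $f$ is a scale.

We next show that for every $k$, the computation $U^f(s_k)$ does not output a prefix of $S$ of length at least $f(k)$. Suppose it outputs such a string $w$. Write $k=k_i(l)$, where $i=j_m$ for some $m\geq1$ and $l<K_i$. The number $f(k)$ is entry $l$ of a tuple that is $\pi(i)$-sparse above $b_i$. Induction on $l$ gives $f(k)>p_i(l)$. So $w[p_i(l)]$ exists and equals $S[p_i(l)]$.

Write $f=\tau_if'$ as before. Choose a finite prefix $\rho$ of $f'$ that extends $\rho_i(b_{j_{m+1}})$ and is long enough that $U^{\tau_i\rho}(s_k)=w$. Then $\rho$ realizes $\eta_i$. If $l\in\operatorname{dom}\eta_i$, we get $w[p_i(l)]=\eta_i(l)=1-S[p_i(l)]$, a contradiction. If $l\notin\operatorname{dom}\eta_i$, then $\rho$ realizes the proper extension of $\eta_i$ that sends $l$ to $w[p_i(l)]$. By the claim, this contradicts \eqref{theta}.

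Every program of length less than $n$ is $s_k$ for some $k<2^n$, so none of them outputs $S\res f(2^n)$.
\end{proof}

\subsection{From Witnesses to Paths}

We use two total computable functions to recover prefixes of $S$.

To compute $R(i,x,t)$, run the construction for $x$ machine steps, answering each query ``$e\in\Tot$?'' positively if and only if $t_e(x)\leq t$. If this run outputs a string at stage $i$, return that string. Otherwise return $\lambda$.

To compute $L(a,x)$, find the largest $m$ with $t_a^{(m)}(0)\leq x$, write $m=\langle\sigma,z\rangle$, and return $\sigma$.

\begin{lemma}\label{decode}
The following hold.
\begin{enumerate}
\item If $x\geq b_{i+1}$ and $t\geq v_{i+1}(x)$, then $R(i,x,t)=\sigma_i$.
\item If $j\geq1$ and $b_j\leq x<K_j$, then $L(a_{\pi(j)},x)=\sigma_{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, note that $x>\theta'_i\geq N_i$. If $e\in Q_i\cap\Tot$, then $t_e(x)\leq v_{i+1}(x)\leq t$. If $e\in Q_i\setminus\Tot$, then $t_e(x)=\infty$. So the run agrees with the true construction until $\sigma_i$ is output, and it lasts long enough to reach that point.

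For item 2, let $u=u_{\pi(j)}$. By \eqref{location}, $b_j=u^{(m)}(0)$ for some $m=\langle\sigma_{j-1},z\rangle$. Then
\[
u^{(m)}(0)\leq x<K_j=|\rho_{\pi(j)}(b_j)|<u(b_j)=u^{(m+1)}(0).\qedhere
\]
\end{proof}

We now define the guessing scheme. Given a scale $g$ and a number $n$, put
\begin{equation}\label{points}
x_0=g(n+1),\qquad x_1=g(x_0),\qquad x_2=g(x_1),\qquad y=g^{(g(n)+1)}(n).
\end{equation}
Let $D^g_n$ consist of the prefixes of length $g(n)$ of the following sequences.
\begin{enumerate}
\item[(a)] For all $b,e\leq n$, all strings $\sigma$ with $|\sigma|\leq b$, and all $r\in\{0,1\}^{n+1}$: the sequence that begins with $\sigma$, has bit $r[l]$ in position $t_e^{(l)}(b)$ for each $l\leq n$ where this is finite, and is $0$ elsewhere.
\item[(b)] $R(i,x_0,x_2)0^\infty$ for all $i\leq n$.
\item[(c)] $L(a,x_0)0^\infty$ and $L(a,x_1)0^\infty$ for all $a\leq n$.
\item[(d)] $R(g(n),y,g^{(2)}(y))0^\infty$.
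\end{enumerate}
By Observation \ref{clocks}, the list $D^g_n$ can be computed from $g$ and $n$. Its size is at most
\[
h(n)=4^{n+1}(n+1)^2+3(n+1)+1.
\]
So $D$ is a computable guessing scheme.

For the next three lemmas, fix a scale $g$ and a number $n_0$ such that
\begin{equation}\label{evade}
S\res g(n)\notin D^g_n\quad\text{for all }n\geq n_0 .
\end{equation}
Call $j$ \emph{slow} if $j\geq1$, $b_j\geq n_0$ and $g(b_j)\leq b_{j+1}$.

\begin{lemma}\label{inside}
Suppose $j\geq1$, $n\geq\max\{n_0,b_j\}$ and $g(n)\leq b_{j+1}$. Then $n<K_j$ and $g(n)>v_{\pi(j)}(n)$.
\end{lemma}
\begin{proof}
In (a) take $\sigma=\sigma_{j-1}$, $b=b_j$ and $e=e_{\pi(j)}$. These are allowed because $|\sigma_{j-1}|$ and $e_{\pi(j)}$ are less than $b_j\leq n$. For $l\leq n$, let $r[l]=S[p_j(l)]$ if $l<K_j$, and let $r[l]=0$ otherwise.

Below $b_{j+1}$, the resulting sequence can differ from $S$ only at positions $p_j(l)$ with $n<l<K_j$. By \eqref{evade}, some such position exists and lies below $g(n)$. Hence $n+1<K_j$ and
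\[
g(n)>p_j(n+1)=v_{\pi(j)}(p_j(n))\geq v_{\pi(j)}(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{exists}
There is a slow number.
\end{lemma}
\begin{proof}
Suppose not. Choose $m\geq1$ with $b_m\geq n_0$, so that $g(b_j)>b_{j+1}$ for all $j\geq m$. Put $n=b_m$ and $i=g(n)$. Then the number $y=g^{(i+1)}(n)$ of \eqref{points} is at least $b_{m+i+1}$. Let $j\geq m+i+1$ satisfy $b_j\leq y<b_{j+1}$. By Observation \ref{facts}(3),
\[
g^{(2)}(y)>b_{j+2}>v_{i+1}(y).
\]
By Lemma \ref{decode}(1), the sequence in (d) is $\sigma_i0^\infty$. It agrees with $S$ below $b_{i+1}$, and $b_{i+1}>i=g(n)$. This contradicts \eqref{evade}.
\end{proof}

\begin{lemma}\label{child}
If $i$ is slow, then there is a slow $j$ with $\pi(j)=i$.
\end{lemma}
\begin{proof}
Let $n$ be largest with $g(n)\leq b_{i+1}$, and let $x_0,x_1,x_2$ be as in \eqref{points}. Since $i$ is slow, $n\geq b_i$. In particular $n\geq n_0$ and $n>i$. By the choice of $n$ we have $x_0>b_{i+1}$.

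By Observation \ref{facts}(1) and \eqref{evade}, no sequence $\sigma_m0^\infty$ with $m\geq i$ occurs in (b) or (c) for this $n$. So $R(i,x_0,x_2)\neq\sigma_i$, and Lemma \ref{decode}(1) gives
\begin{equation}\label{short}
x_2<v_{i+1}(x_0).
\end{equation}

For $l\leq2$, let $j_l$ satisfy $b_{j_l}\leq x_l<b_{j_l+1}$. Then $i<j_0\leq j_1\leq j_2$. By \eqref{short} and Observation \ref{facts}(3), $x_2<b_{j_0+2}$, so $j_2\leq j_0+1$. Hence $j_l=j_{l+1}$ for some $l\in\{0,1\}$. Call this common value $j$. We have
\[
g(b_j)\leq g(x_l)=x_{l+1}<b_{j+1},
\]
so $j$ is slow. Lemma \ref{inside}, applied with $x_l$ in place of $n$, gives
\[
b_j\leq x_l<K_j\quad\text{and}\quad x_{l+1}>v_{\pi(j)}(x_l).
\]

If $\pi(j)>i$, then $x_2\geq x_{l+1}>v_{\pi(j)}(x_l)\geq v_{i+1}(x_0)$, contrary to \eqref{short}.

If $\pi(j)<i$, then $a_{\pi(j)}<b_i\leq n$ by Observation \ref{facts}(2). By Lemma \ref{decode}(2), the sequence $\sigma_{j-1}0^\infty$ occurs in (c). This is impossible because $j-1\geq i$.

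Therefore $\pi(j)=i$.
\end{proof}

We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Item 1 follows from Lemma \ref{pathwitness} and Lemma \ref{complex}, applied to the oracle $f$ and the scale $n\mapsto f(2^n)$.

Suppose a scale $g$ evades $D$ on $S$, and fix $n_0$ as in \eqref{evade}. The set of slow numbers is computable in $g\oplus\emptyset''$. By Lemmas \ref{exists} and \ref{child}, this oracle can find slow numbers $i_0,i_1,\dots$ with $\pi(i_{m+1})=i_m$. The union of the tuples $\nu_{i_m}$ is an infinite path. Thus
\begin{equation}\label{evadepath}
\text{if $g$ evades $D$ on $S_T$, then $g\oplus\emptyset''$ computes an infinite path of $T$.}
\end{equation}
Item 2 follows by letting $F$ be the functional that Lemma \ref{scheme} associates with $D$. Both $D$ and $F$ are obtained uniformly from the index of $T$.

If $T$ is well-founded, item 2 shows that $S_T$ has computable strong measure zero. Then it has algorithmic strong measure zero, and lies in NCR by Theorem \ref{ncr}. If $T$ is not well-founded, then $S_T$ has a witness by item 1, and so has none of these properties.
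\end{proof}

\section{Index Sets and Hyperarithmetic Measures}

In this section we draw the consequences of Theorem \ref{main} and show that $\emptyset''$ cannot be lowered to $\emptyset'$. For $X\subseteq\mathbf{C}$, let $I_3(X)$ be the set of $e$ such that the $e$th machine with oracle $\emptyset''$ computes a member of $X$. Define $I_2(X)$ likewise with oracle $\emptyset'$.

We use three classical facts about computable subtrees of $\N^{<\N}$ (see \cite{Sacks}). Well-foundedness is $\Pi^1_1$-complete on a uniformly computable family of such trees. Some such tree has infinite paths but no hyperarithmetic one. For each computable ordinal $\alpha$, some such tree has a unique infinite path, and this path has the degree of $\emptyset^{(\alpha)}$.

\begin{corollary}\label{complete}
If $X\subseteq\NCR$ contains every $\Delta^0_3$ sequence of computable strong measure zero, then $I_3(X)$ is $\Pi^1_1$-hard. For $\NCR$, and for the class of sequences of computable strong measure zero, this index set is $\Pi^1_1$-complete. In particular, no $\Sigma^1_1$ condition agrees with either class on the $\Delta^0_3$ sequences.
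\end{corollary}
\begin{proof}
The map $T\mapsto S_T$ reduces well-foundedness to $I_3(X)$. For the upper bounds, both versions of strong measure zero say that there is a machine such that, for every $O$, an arithmetical condition on $O$ and $S$ holds. This is $\Pi^1_1$.
\end{proof}

\begin{corollary}\label{hyp}
There is a sequence $S\leT\emptyset''$ that is random for some continuous measure but for no hyperarithmetic continuous measure. Moreover, one computable odds functional succeeds on $S$ for every hyperarithmetic acceptable odds function.
\end{corollary}
\begin{proof}
Let $T$ be a computable tree with infinite paths but no hyperarithmetic one, and let $S=S_T$. By Theorem \ref{main}, $S\notin\NCR$ and $F^O$ succeeds on $S$ for every hyperarithmetic acceptable $O$.

Suppose $S$ is random for a hyperarithmetic continuous measure $\mu$. By compactness, $\max_{|w|=l}\mu([w])\to0$. So there is a hyperarithmetic scale $\gamma$ as in Lemma \ref{measure} for the scheme $D$ of section 4. By that lemma, for some $n_0$ the class of scales $g\leq\gamma$ satisfying \eqref{evade} is nonempty. This class is $\Pi^0_1(\gamma\oplus S)$ and bounded by $\gamma$, so it has a member computable in $(\gamma\oplus S)'$. By \eqref{evadepath}, $T$ has a hyperarithmetic infinite path, a contradiction.
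\end{proof}

The difficulty of finding a witness can also be prescribed exactly.

\begin{corollary}
For every computable ordinal $\alpha$ there is a sequence $S\leT\emptyset''$ such that an oracle $Z\geT\emptyset''$ computes a witness for $S$ if and only if $Z\geT\emptyset^{(\alpha)}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to a computable tree whose unique infinite path has the degree of $\emptyset^{(\alpha)}$.
\end{proof}

One level lower the situation is different. The reason is a comparison with settling times due to Reimann and Slaman (see \cite{BGMS,LR}). We include the argument to show that Theorem \ref{main} is sharp, and do not claim it as new.

Let $(S_t)_{t\in\N}$ be a computable approximation to $S$. A \emph{modulus} for it is a nondecreasing function $c$ with $c(x)>x$ such that $S_t\res x=S\res x$ whenever $t\geq c(x)$. By the modulus lemma \cite{Soare}, if $A$ is c.e.\ and $S\leT A$, then $S$ has a computable approximation with a modulus $c\leT A$. Both are found uniformly from the reduction.

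\begin{theorem}
The set $I_2(\NCR)$ is $\Pi^0_3$. Every $\Delta^0_2$ sequence outside $\NCR$ has a witness computable in $\emptyset''$.
\end{theorem}
\begin{proof}
Let $S\leT\emptyset'$ have approximation $(S_t)$ with modulus $c\leT\emptyset'$. Suppose $f$ is a scale as in Corollary \ref{char}(2). If $f(n+1)\geq c(f(n))$, then $S\res f(n)=S_{f(n+1)}\res f(n)$, so $\KC^f(S\res f(n))\leq\log n+O(1)$. Hence $f(n+1)<c(f(n))$ for all large $n$. It follows that $S\notin\NCR$ if and only if for some $m$ there is a scale $f$ with
\[
f(n)\leq c^{(n)}(m)\ \text{ for all }n,\qquad\KC^f(S\res f(n))\geq n\ \text{ for all }n\geq m .
\]
For each $m$ these scales form a $\Pi^0_1(\emptyset')$ class with a $\emptyset'$-computable bound. Its nonemptiness is uniformly $\Pi^0_2$, and if it is nonempty it has a member computable in $\emptyset''$. Being an index of a sequence relative to $\emptyset'$ is $\Pi^0_3$, so the first claim follows. The second follows from Lemma \ref{complex}.
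\end{proof}

\section{Separating the Computable and Algorithmic Levels}

Recall that $A$ is \emph{high} if $A'\geT\emptyset''$. By Martin's theorem (see \cite{Soare}), this holds if and only if $A$ computes a function that eventually exceeds every computable function. A sequence is \emph{computably random} if no computable martingale succeeds on it, or equivalently no computable supermartingale does \cite{DH}. We will use the following two results.

\begin{theorem}[Barmpalias, Greenberg, Montalb\'an and Slaman \cite{BGMS}]\label{bgms}
If $A$ is c.e.\ and $\emptyset'\not\leT A$, then every $S\leT A$ is in $\NCR$.
\end{theorem}

\begin{theorem}[Nies, Stephan and Terwijn \cite{NST}]\label{nst}
Every high set computes a computably random sequence.
\end{theorem}

At the computable level, highness takes the place of completeness in Theorem \ref{bgms}. The proof again uses the comparison with settling times.

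\begin{theorem}\label{high}
Let $A$ be c.e. Every $S\leT A$ has computable strong measure zero if and only if $A$ is not high.
\end{theorem}
\begin{proof}
A computable odds functional applied to the constant odds $2$ yields a computable supermartingale. So a computably random sequence does not have computable strong measure zero. By Theorem \ref{nst}, this settles the case where $A$ is high.

Suppose $A$ is not high. Let $S\leT A$ have approximation $(S_t)$ with modulus $c\leT A$. By Martin's theorem, there is a computable $q$ with $q(n)\geq c^{(n+1)}(n)$ for infinitely many $n$. Define a computable guessing scheme by
\[
D^g_n=\{S_t\res g(n)\},\qquad t=\max\{g(n+1),q(n)\}.
\]
Suppose that for some scale $g$ this guess is wrong for all $n\geq n_0$. For these $n$, both $g(n+1)$ and $q(n)$ are less than $c(g(n))$. The first inequality gives
\[
g(n)\leq c^{(n-n_0)}(g(n_0))\leq c^{(n)}(n)\quad\text{for all }n\geq g(n_0).
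\]
The second then gives $q(n)<c^{(n+1)}(n)$ for all large $n$, contrary to the choice of $q$. So no scale evades $D$ on $S$, and Lemma \ref{scheme} applies.
\end{proof}

Nies \cite{Nies} proved that every K-trivial sequence is computable from a low c.e.\ set. We therefore get a strengthening of the result in \cite{BGMS} that these sequences are in NCR.

\begin{corollary}
Every K-trivial sequence has computable strong measure zero.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{chart}]
A set is computably countable if it lies within a uniformly computable list of sequences, and such a list is a countable $\Sigma^0_2$ class. Rayman's correspondence principle \cite[section 6]{Rayman} states that a $\Sigma^0_2$ class of strong measure zero has computable strong measure zero. This gives the second implication. The third is immediate. The fourth follows from Theorem \ref{ncr}, since every member of NCR is hyperarithmetic \cite{RS}.

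The first implication is strict because some countable $\Pi^0_1$ class has a member with the degree of $\emptyset'$ \cite{CCSSW}. The fourth is strict because there is a $\Delta^0_2$ Martin-L\"of random sequence.

For the second, let $A$ be a noncomputable low c.e.\ set. Like every noncomputable c.e.\ set, $A$ computes a 1-generic sequence $G$ (see \cite{DH}). By Theorem \ref{high}, $G$ has computable strong measure zero. Every $\Pi^0_1$ class containing a 1-generic contains a cylinder, so $G$ lies in no countable $\Sigma^0_2$ class.

For the third, let $A$ be a high c.e.\ set with $\emptyset'\not\leT A$ (see \cite{Soare}). By Theorem \ref{nst}, $A$ computes a computably random $S$, which does not have computable strong measure zero. By Theorems \ref{bgms} and \ref{ncr}, $S$ has algorithmic strong measure zero.
\end{proof}

\begin{remark}
The last example shows that algorithmic strong measure zero does not even imply computable measure zero. We have not determined whether computable strong measure zero, like NCR, is arithmetical on the $\Delta^0_2$ sequences.
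\end{remark}

\end{document}
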